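\documentclass[12pt,tbtags,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\MH}{\mathrm{Mult}(\mathcal{H})}
\newcommand{\NH}{N^+(\mathcal{H})}
\newcommand{\Bd}{\mathbb{B}_d}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The iterated logarithm criterion for cyclicity]{A short proof of the
iterated logarithm criterion for cyclicity in the Drury-Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleman, Perfekt, Richter, Sundberg, and Sunkes proved that a zero-free function
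of bounded argument is cyclic in the Drury-Arveson space exactly when its
logarithm lies in the Pick-Smirnov class, and that for functions bounded by $1$
the logarithm may be iterated. We give a short proof of their theorem for all
radially weighted Besov spaces with the complete Pick property. It rests on
Taylor's formula and on one weak limit. All that we use about complete Pick
spaces is that they are contained in their Pick-Smirnov classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a Hilbert space of analytic functions on the open unit ball $\Bd$
of $\C^d$, with multiplier algebra $\MH$. For $f\in\HH$ let $[f]$ be the closure
of $f\cdot\MH$ in $\HH$. The function $f$ is cyclic if $[f]=\HH$, and the
Pick-Smirnov class of $\HH$ is
$$\NH=\{u/v:\ u,v\in\MH,\ v\text{ cyclic}\}.$$
We will be concerned with radially weighted Besov spaces $\HH=B^N_\om$, and
mainly with those that have the complete Pick property (both notions are
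recalled in Section \ref{sec:prelim}). Examples are the Dirichlet space of the
disc and the Drury-Arveson space $H^2_d$, whose reproducing kernel is
$(1-\langle z,w\rangle)^{-1}$.

A zero-free $f\in\Hol(\Bd)$ has bounded argument if $\im\log f$ is bounded. Here
and below $\log f$ is any fixed analytic logarithm of $f$. For $\re w\ge0$ put
$G_1(w)=w$ and $G_{n+1}(w)=\log(1+G_n(w))$, using the principal branch. Each
$G_n$ has non-negative real part. Our purpose is to give a simple proof of the
following theorem of Aleman, Perfekt, Richter, Sundberg, and Sunkes
\cite[Theorem 1.1]{APRSS2}.

\begin{theorem}\label{main}
Suppose that the radially weighted Besov space $\HH$ is a complete Pick space,
and that $f\in\HH$ has no zeros and has bounded argument.

(a) $f$ is cyclic if and only if $\log f\in\NH$.

(b) If in addition $\|f\|_\infty\le1$, then these conditions are equivalent:
\begin{enumerate}
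\item $f$ is cyclic,
\item $G_n\circ\log(1/f)\in\NH$ for some $n\in\N$,
\item $G_n\circ\log(1/f)\in\NH$ for all $n\in\N$.
\end{enumerate}
In particular, they hold if $G_n\circ\log(1/f)\in\HH$ for some $n$.
\end{theorem}

The proof in \cite{APRSS2} obtains its estimates by two inductions over the
spaces $B^0_\om,\dots,B^N_\om$, and these depend on the inclusions between the
multiplier algebras of those spaces. It also uses a theorem on bounded
approximation by multipliers in complete Pick spaces, and the comparison
principle for cyclic functions from \cite{APRSS1}; see
\cite[Section 2.2]{APRSS2}. Datta and Richter \cite{DR} have since adapted the
method to spaces without the Pick property, quoting the same two estimates and
building the bounded approximation into their hypothesis. Aleman and Richter
\cite{AR} treat outer functions in superharmonically weighted Dirichlet spaces.
Their argument uses local Dirichlet integrals, and concerns one variable and one
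derivative.

We need none of these tools. Three of the four implications involved in Theorem
\ref{main} will be read off from the next statement, in which the Pick property
plays no role. Let us say that an open set $\Omega\subseteq\C$ contains a set $E$
\emph{uniformly} if $E$ has positive distance from $\C\setminus\Omega$.

\begin{theorem}\label{comp}
Let $\HH$ be a radially weighted Besov space, let $F\in\NH$, and let
$\Omega\subseteq\C$ be an open set that contains $F(\Bd)$ uniformly. If
$\Phi\in\Hol(\Omega)$ and $\re\Phi\ge0$, then $\Phi\circ F\in\NH$.
\end{theorem}

Two ideas separate our argument from the earlier ones. First, at any single
point, $N$ derivatives cannot tell a function of two multipliers $u,v$ from a
polynomial in $u,v$. This replaces the inductions and the multiplier inclusions.
Second, we regularize the function $\Phi$ of one complex variable, whereas
\cite{APRSS2} and \cite{DR} approximate the reciprocal of the denominator of $F$
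by multipliers. This makes the approximation theorem and the comparison
principle unnecessary.

From \cite{APRSS2} we keep the plan of multiplying by a power of the denominator
and then recovering such a power as a weak limit. Lemma \ref{lem:two} below is a
variant of Lemma 4.1(b) and Theorem 4.2 of that paper, with a different proof.
The pointwise identity in Lemma \ref{lem:taylor} is a form of the higher order
chain rule. It has a precedent in the work of Cao, He, and Zhu \cite{CHZ}, who
express $R^N(h/\varphi)$ through the functions $R^N(\varphi^kh)$ in order to
find the spectrum of a multiplier. The regularization $1/(1+\eps\Phi)$ is a
classical way of seeing that functions with positive real part are outer;
compare also \cite[Lemma 2.3]{AHMR}.

Section \ref{sec:prelim} contains the definitions and the one theorem that we
quote. The multiplier estimates are in Section \ref{sec:lemmas}, and Theorems
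\ref{comp} and \ref{main} are proved in Section \ref{sec:logs}. In Section
\ref{sec:arg}, which is not needed for those proofs, we observe that the method
also applies to some functions of unbounded argument.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and elementary facts}
Let $\sigma$ be normalized surface measure on $\partial\Bd$, and let $\mu$ be a
finite positive Borel measure on $[0,1]$ that charges every interval $(r,1]$,
$r<1$. Put $d\om(r\zeta)=d\mu(r)\,d\sigma(\zeta)$, and for $g\in\Hol(\Bd)$ set
$$\|g\|_\om^2=\sup_{0<s<1}\int|g(sz)|^2\,d\om(z).$$
This is the $L^2(\om)$-norm, with a point mass of $\mu$ at $1$ contributing a
Hardy space norm. Let $R=\sum_j z_j\,\partial/\partial z_j$. For an integer
$N\ge0$ the radially weighted Besov space $B^N_\om$ consists of the
$h\in\Hol(\Bd)$ for which
$$\|h\|^2=|h(0)|^2+\|R^Nh\|_\om^2$$
is finite. Passing to an equivalent norm changes neither the multipliers nor the
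cyclic functions. From now on $\HH=B^N_\om$.

The following facts are standard; see e.g.\ \cite[Section 2]{APRSS1} for these
spaces. Point evaluations are continuous on $\HH$, so a bounded sequence that
converges pointwise converges weakly. Multipliers are bounded functions, and they
form a dense subspace of $\HH$, which contains the polynomials. Cyclic functions
have no zeros, and $f$ is cyclic as soon as $[f]$ contains a cyclic function. A
multiplier is cyclic exactly when its multiplication operator has dense range.
Hence products of cyclic multipliers are cyclic, and $\NH$ is an algebra of
analytic functions that contains the constants.

\subsection{The known theorem that we need}
We call $\HH$ a complete Pick space if, for some equivalent Hilbert space norm,
its reproducing kernel is $(1-\langle b(z),b(w)\rangle)^{-1}$, where $b$ maps
$\Bd$ into the open unit ball of a Hilbert space and vanishes at some point. The
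next result is due to Aleman, Hartz, McCarthy, and Richter.

\begin{theorem}[{\cite[Theorem 1.1]{AHMR}}]\label{smirnov}
If $\HH$ is a complete Pick space, then $\HH\subseteq\NH$.
\end{theorem}

\section{Two lemmas about multipliers}\label{sec:lemmas}

Throughout this section $u,v\in\MH$ are fixed, and $U=(u,v):\Bd\to\C^2$.

\begin{lemma}\label{lem:taylor}
Let $g\in\Hol(\Bd)$ and $K\ge0$. Suppose that for each $a\in\Bd$ there is a
function $\Psi_a$, analytic near $U(a)$, such that $g=\Psi_a\circ U$ near $a$ and
$$|(\partial^\alpha\Psi_a)(U(a))|\le K\qquad\text{for all }|\alpha|\le N.$$
Then $g\in\MH$ and $\|g\|_{\MH}\le CK$, where $C$ depends only on $u$, $v$, and
$\HH$.
\end{lemma}

\begin{proof}
Fix $a\in\Bd$, and write the Taylor polynomial of degree $N$ of $\Psi_a$ at
$U(a)$ as $P_a(x,y)=\sum_{i+j\le N}c_{ij}(a)x^iy^j$. Since $U$ is bounded,
$|c_{ij}(a)|\le C_1K$, with $C_1$ depending only on $N$, $\|u\|_\infty$, and
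$\|v\|_\infty$. For $h\in\HH$ the function $(g-P_a\circ U)h$ is $O(|z-a|^{N+1})$
as $z\to a$, and $R^N$ is a differential operator of order $N$. Therefore
$$R^N(gh)(a)=\sum_{i+j\le N}c_{ij}(a)\,R^N(u^iv^jh)(a).$$
Thus $|R^N(gh)|\le C_1K\sum_{i+j\le N}|R^N(u^iv^jh)|$ everywhere in $\Bd$, and
$$\|R^N(gh)\|_\om\le C_1K\sum_{i+j\le N}\|u^iv^j\|_{\MH}\,\|h\|.$$
Finally, $|g(0)h(0)|\le K\|h\|$.
\end{proof}

\begin{lemma}\label{lem:two}
Assume that $v$ has no zeros, and let $F=u/v$.

(a) If the open set $\Omega$ contains $F(\Bd)$ uniformly, then there is $C>0$
such that for all $\Theta\in H^\infty(\Omega)$ we have
$v^{2N}(\Theta\circ F)\in\MH$ and
$$\|v^{2N}(\Theta\circ F)\|_{\MH}\le C\|\Theta\|_\infty.$$

(b) If $u$ has no zeros and $uv\log F$ is bounded, then
$(uv)^{N+1}\log F\in\MH$.
\end{lemma}

\begin{proof}
(a) Take $\Psi_a(x,y)=y^{2N}\Theta(x/y)$ in Lemma \ref{lem:taylor}. Each
differentiation lowers the exponent of $y$ by at most $2$. So a partial
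derivative of order at most $N$ is a linear combination, independent of
$\Theta$, of terms $x^iy^j\Theta^{(k)}(x/y)$ with $i,j\ge0$ and $k\le N$. Choose
$\delta>0$ such that $\Omega$ contains the disc of radius $\delta$ about every
point of $F(\Bd)$. Then
$|\Theta^{(k)}(F(a))|\le k!\,\delta^{-k}\|\Theta\|_\infty$ by Cauchy's estimate.
As $u$ and $v$ are bounded, we may take $K$ to be a fixed multiple of
$\|\Theta\|_\infty$.

(b) Take $\Psi_a(x,y)=(xy)^{N+1}\ell(x,y)$, where $\ell$ is the branch of
$\log(x/y)$ near $U(a)$ with $\ell(U(a))=\log F(a)$. Since
$\partial_x\ell=1/x$ and $\partial_y\ell=-1/y$, a partial derivative of $\Psi_a$
of order at most $N$ has the form $p\cdot xy\,\ell+q$, with polynomials $p,q$
that do not depend on $a$. Its value at $U(a)$ is bounded independently of $a$,
because $u$, $v$, and $uv\log F$ are bounded.
\end{proof}

\section{Compositions and iterated logarithms}\label{sec:logs}

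\begin{proof}[Proof of Theorem \ref{comp}]
Write $F=u/v$ with $u,v\in\MH$ and $v$ cyclic, and set $V=v^{2N}$ and
$g=\Phi\circ F$. For $\eps>0$ we have $|1+\eps\Phi|\ge1$ in $\Omega$. By Lemma
\ref{lem:two}(a) the functions
$$\psi_\eps=\frac{V}{1+\eps g}$$
are multipliers, with norms bounded independently of $\eps$. Then
$g\psi_\eps=(V-\psi_\eps)/\eps$ is a multiplier too, and hence
$$V\psi_\eps=(\psi_\eps+g\psi_\eps)\,\psi_1\in[\psi_1].$$
As $\eps\to0$ the left hand side stays bounded in $\HH$ and tends to $V^2$
pointwise, hence weakly. Thus $[\psi_1]$ contains the cyclic function $V^2$.
It follows that $\psi_1$ is cyclic, and $g=V/\psi_1-1\in\NH$.
\end{proof}

We use this for a strip and for a half plane.

\begin{corollary}\label{cor}
Let $F\in\NH$.

(a) If $\im F$ is bounded, then $e^F\in\NH$.

(b) If $\re F\ge0$, then $\log(1+F)\in\NH$.
\end{corollary}

\begin{proof}
(a) Choose an integer $m>\|\im F\|_\infty$. The function $\Phi(w)=e^{w/m}$ has
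positive real part on $\Omega=\{|\im w|<m\}$. Thus $e^{F/m}$ belongs to the
algebra $\NH$, and so does its $m$-th power.

(b) The function $\Phi(w)=\log2+\log(1+w)$ has positive real part on
$\Omega=\{\re w>-1/2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) If $\log f\in\NH$, then Corollary \ref{cor}(a) with $F=-\log f$ shows that
$1/f=\varphi/\psi$ for multipliers $\varphi,\psi$ with $\psi$ cyclic. Then
$\psi=\varphi f\in[f]$, so $f$ is cyclic.

Conversely, let $f$ be cyclic. By Theorem \ref{smirnov} we have $f=u/v$ with
$u,v\in\MH$ and $v$ cyclic. Multiplication by $v$ has dense range, so it maps
the dense set $f\cdot\MH$ onto a dense set. That set is $u\cdot\MH$, hence $u$
is cyclic. Since $t\log t$ is bounded on bounded subsets of $(0,\infty)$, the
inequality
\begin{equation}\label{uvlog}
|uv\log f|\le|uv|\bigl(\bigl|\log|u|\bigr|+\bigl|\log|v|\bigr|+|\im\log f|\bigr)
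\end{equation}
shows that $uv\log f$ is bounded. By Lemma \ref{lem:two}(b),
$(uv)^{N+1}\log f$ is a multiplier. As $(uv)^{N+1}$ is cyclic, we get
$\log f\in\NH$.

(b) Put $F_n=G_n\circ\log(1/f)$. Then $\re F_n\ge0$, so that
$F_{n+1}=\log(1+F_n)$ satisfies $|\im F_{n+1}|<\pi/2$. Also
$F_n=e^{F_{n+1}}-1$. The two parts of Corollary \ref{cor} now give
$$F_n\in\NH\iff F_{n+1}\in\NH\qquad(n\in\N).$$
By (a), $F_1\in\NH$ exactly when $f$ is cyclic. This proves the equivalences,
and the last assertion follows from Theorem \ref{smirnov}.
\end{proof}

The first paragraph of this proof does not use the Pick property. Thus in every
radially weighted Besov space, a zero-free $f\in\HH$ with bounded argument and
with $\log f\in\NH$ is cyclic. In \cite[Section 6]{DR} this conclusion is reached
under the further assumptions that $f$ is bounded and that $\log f$ has a
weak$^*$ sequentially cyclic denominator.

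\section{Relaxing the condition on the argument}\label{sec:arg}

It is asked in the introduction of \cite{APRSS2} whether one can assume less
than bounded argument. For weighted Dirichlet spaces of the disc see \cite{AR}.
In the present generality, the auxiliary function from the
Phragm\'en-Lindel\"of principle gives the following partial answer.

\begin{theorem}
Let $\HH$ be as in Theorem \ref{main}, and let $f\in\HH$ be zero-free with
$\|f\|_\infty\le1$. If there is $A>0$ such that
\begin{equation}\label{sector}
|\im\log f|\le A\bigl(1+\log(1/|f|)\bigr)\quad\text{in }\Bd,
\end{equation}
then conclusions (a) and (b) of Theorem \ref{main} hold for $f$.
\end{theorem}

\begin{proof}
The hypothesis on the argument of $f$ was used twice. One use was to bound the
right hand side of \eqref{uvlog}, and \eqref{sector} is enough for that. The
other was to show that $\log f\in\NH$ implies $1/f\in\NH$.

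So assume that $F=1-\log f=u/v$, where $u,v\in\MH$ and $v$ is cyclic, and let
$V=v^{2N}$. We have $\re F\ge1$ and $|\im F|\le A\re F$. Hence for
$\arctan A<\theta<\pi/2$ the sector $\Omega=\{w\ne0:|\arg w|<\theta\}$ contains
$F(\Bd)$ uniformly. Choose $p>1$ with $p\theta<\pi/2$, so that
$\re w^p\ge|w|^p\cos(p\theta)>0$ in $\Omega$. For $\eps>0$ the functions $e^{-w}$
and $e^{-\eps w^p}$ are then bounded by $1$ in $\Omega$, and $e^{w-\eps w^p}$ is
bounded there. By Lemma \ref{lem:two}(a), $\psi=Ve^{-F}$ and $Ve^{F-\eps F^p}$
are multipliers, and their products
$$V^2e^{-\eps F^p}\in[\psi]$$
are bounded in $\HH$ independently of $\eps$. Letting $\eps\to0$ we obtain
$V^2\in[\psi]$. Thus $\psi$ is cyclic, and $1/f=e^{-1}V/\psi\in\NH$.
\end{proof}

For instance, if $c>0$ is small, then $f(z)=c(1-z_1)^{N+1+i}$ belongs to $\HH$
and satisfies these hypotheses, although its argument is unbounded.

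\begin{thebibliography}{9}

\bibitem{AHMR}
A.~Aleman, M.~Hartz, J.~E. McCarthy, and S.~Richter,
\emph{The Smirnov class for spaces with the complete Pick property},
J. Lond. Math. Soc. (2) \textbf{96} (2017), 228--242.

\bibitem{APRSS1}
A.~Aleman, K.-M. Perfekt, S.~Richter, C.~Sundberg, and J.~Sunkes,
\emph{Cyclicity in the Drury-Arveson space and other weighted Besov spaces},
Trans. Amer. Math. Soc. \textbf{377} (2024), 1273--1298.

\bibitem{APRSS2}
A.~Aleman, K.-M. Perfekt, S.~Richter, C.~Sundberg, and J.~Sunkes,
\emph{Cyclicity and iterated logarithms in the Drury-Arveson space},
arXiv:2301.10091.

\bibitem{AR}
A.~Aleman and S.~Richter,
\emph{Cyclicity and iterated logarithms in the Dirichlet space},
arXiv:2409.20298.

\bibitem{CHZ}
G.~Cao, L.~He, and K.~Zhu,
\emph{Spectral theory of multiplication operators on Hardy-Sobolev spaces},
J. Funct. Anal. \textbf{275} (2018), 1259--1279.

\bibitem{DR}
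A.~Datta and S.~Richter,
\emph{Cyclicity via weak$^*$ sequential cyclicity in radially weighted Besov
spaces}, arXiv:2605.03692.

\end{thebibliography}

\end{document}
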